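# Absolute constants and orbits of cylinders over smooth affine surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ring $AK(S\times\mathbb A^n)$ for every smooth affine surface $S$ and every $n$, over an algebraically closed field of any characteristic. In characteristic zero we show that $AK(S\times\mathbb A^1)$ is trivial if and only if the additive group actions on $S\times\mathbb A^1$ generate a transitive group.

## Introduction

This paper describes how the Makar-Limanov invariant of a surface changes when the surface is multiplied by an affine space. We begin with the definitions.

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Varieties are reduced and irreducible, and an *action* is an algebraic action of the additive group. For an affine variety $X$, let $G(X)$ be the group generated by all actions on $X$. The *ring of absolute constants* $AK(X)$ consists of the $G(X)$-invariant regular functions. Clearly $AK(X\times\mathbb A^1)\subset AK(X)$.

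The variety $X$ is *rigid* if $G(X)$ is trivial. If $p=0$ and $X$ is smooth of dimension at least two, $X$ is *flexible* when $G(X)$ is transitive. This group is then $r$-transitive for every $r$ [AFKKZ].

Bandman and Makar-Limanov [BML1] proved that $AK(S\times\mathbb C^n)=AK(S)$ for smooth complex affine surfaces with $H^2(S,\mathbb Z)=0$. Danielewski's surface $x^2y=z^2-1$ shows that some hypothesis is needed [Da]. In [BML2] they treated surfaces with one singular fiber whose components are reduced, and found an unstable example which is not simply connected. Isomorphisms between cylinders over fibered surfaces are studied in [MM], [FKZ] and [D3].

In any characteristic the equality holds for $n=1$ if $S$ is rigid [CML] or factorial [C]. Dubouloz disproved it for a factorial threefold [D1] and, building on [BML3], for a rigid surface and $n=2$ [D2]. The cylinder in the last example is flexible [GPP].

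Our goal is to settle the question for all smooth surfaces. By a *fibration* we mean a surjection $\rho:S\to C$ onto a smooth curve which is a product $C_0\times\mathbb A^1$ over a dense open subset $C_0$. Let $F$ be a component of multiplicity $m$ of the fiber over $c$, and let $x$ be a local parameter at $c$. If $p$ divides $m$, the form $dx/x$ is regular near $F$.

**Definition.** The component $F$ is *mild* if $p\nmid m$, or if $p\mid m$ and the section $dx/x$ of $\Omega^1_S$ vanishes at some but not all points of $F$. A fibration is *special* if $C\cong\mathbb A^1$, every fiber has a mild component, and every fiber with at most one exception has a reduced component.

For $p=0$ every component is mild. Theorem 2.1 gives the following values of $AK(S\times\mathbb A^n)$, where $\bar\kappa$ is the logarithmic Kodaira dimension.

| Smooth affine surface $S$ | $n=1$ | $n\ge2$ |
|---|---|---|
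| $\bar\kappa(S)\ge0$ | $\mathcal O(S)$ | $\mathcal O(S)$ |
| rigid, $\bar\kappa(S)=-\infty$ | $\mathcal O(S)$ | $k$ |
| has a special fibration | $k$ | $k$ |
| has a non-special fibration over an affine curve $C$ | $\mathcal O(C)$ | $\mathcal O(C)$ |

For $p=0$ we prove more: in the third case $S\times\mathbb A^1$ is flexible (Theorem 3.1). The factor $\mathbb A^1$ cannot be omitted even when $AK(S)=k$, by examples of Kovalenko [Ko]. In fact, for $p=0$ we determine all orbits of $G(S\times\mathbb A^n)$ for all $n\ge1$, apart from one case which we leave open.

**Question.** Let $S$ be fibered over $\mathbb P^1$, with exactly three fibers having no reduced component. Suppose their least multiplicities satisfy $1/m_1+1/m_2+1/m_3>1$. What are the orbits for $n\ge2$?

## 1. Auxiliary facts

Let $q\in k[x]$ have simple roots, one of which is $0$. Put $K=k(x)$ and $R=k[x,1/q]$. Let $X$ be a smooth affine threefold such that $x\in\mathcal O(X)$ and
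$$\mathcal O(X)[1/q]=R[y,t].$$
A *component* is an irreducible component $D$ of $\{q=0\}$. We denote the order along $D$ by $\nu_D$, and write $h\equiv h'$ along $D$ if $\nu_D(h-h')>0$. A pair generating $K[y,t]$ over $K$ is called *$K$-coordinates*, and *$R$-coordinates* are defined likewise.

Let $(\tau,\xi)$ be $K$-coordinates.

- A component $E$ over $c$ is *plain* if, for some integer $e$, the functions $\xi$ and $\tau/(x-c)^e$ have order zero along $E$ and algebraically independent restrictions to $E$.
- A component $E$ over $0$ is *standard of type $(m,e)$* if $\nu_E(\xi)<0$ and the functions
$$\eta=\xi(x\xi^m-1),\qquad \zeta=\tau\xi^e$$
have order zero along $E$ and algebraically independent restrictions to $E$.

In the standard case put $b=1/\xi$. Then $x=b^m(1+b\eta)$ and $k(X)=k(\eta,\zeta)(b)$, so $\nu_E$ is necessarily the $b$-adic valuation. Both properties survive a sufficiently small $\nu_E$-adic change of $(\tau,\xi)$. They also survive multiplication of $\tau$ by an element of $K^*$, possibly with a new $e$.

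We say that $u\in R[y,t]$ *separates* a set $\mathcal E$ of components from a set $\mathcal D$ if some $h\in R[u]$ satisfies $h\equiv0$ along $\mathcal E$ and $h\equiv1$ along $\mathcal D$. It is enough to find such an element $h_c$ over each root $c$. Indeed, one can then take $h=\sum r_c(x)h_c$, where $r_c$ is close to $1$ at $c$ and close to $0$ at the other roots.

For $m\ge1$ and $e\in\mathbb Z$, grade the ring
$$B=k[w,v,z,\sigma]/(wv-z^m+1)$$
by $\mathbb Z/m$, giving $w,v,z,\sigma$ the degrees $1,-1,1,-e$. Let $Y_{m,e}=\operatorname{Spec}B_0$ and put
$$x=w^m,\qquad \xi=z/w,\qquad \tau=\sigma w^e.\tag{1}$$
This is a line bundle over a cyclic quotient of a Danielewski surface; such quotients appear in [MM]. The formulas
$$\theta_s:\quad z\mapsto z+sv^{2m-1},\quad w\mapsto\frac{(z+sv^{2m-1})^m-1}{v},\quad v\mapsto v,\quad\sigma\mapsto\sigma\tag{2}$$
preserve the grading and define an action on $Y_{m,e}$. It fixes $f=\sigma^m=\tau^m/x^e$, and $x$ is nonconstant on its general orbit.

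**Proposition 1.1.** *Choose a component $E_c$ over each root $c$ of $q$. Let $\mathcal E$ be the set of chosen components and $\mathcal D$ the set of the others. Assume that*

(i) *$E_0$ is standard and the other $E_c$ are plain, each in some $K$-coordinates;*

(ii) *$y$ separates $\mathcal E$ from $\mathcal D$.*

*Put $m=\nu_{E_0}(x)$. There is an integer $e$ with the following property. Given $g\in R[y]$ and $N\ge1$, for every sufficiently large $M$ there are $R$-coordinates $(\tau,\xi)$ such that*

(a) *formulas (1) identify $O=X\setminus\bigcup_{D\in\mathcal D}D$ with $Y_{m,e}$;*

(b) *$\nu_D(\tau-g)\ge N$ and $\nu_D(q^M\xi-1)\ge N$ for all $D\in\mathcal D$.*

The proof rests on two lemmas. The first is an algebraic analogue of patching by shears in Andersén–Lempert theory; compare also the relative flexibility of [FKZ].

**Lemma 1.2.** *Assume (ii). For each root $c$, let $(\tau_c,\xi_c)$ be $K$-coordinates of Jacobian $1$ with respect to $(y,t)$. Given $g$ and $N$, for every sufficiently large $M$ there are $R$-coordinates satisfying (b) and*
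$$\nu_{E_c}(\tau-\tau_c)\ge N,\qquad \nu_{E_c}(\xi-\xi_c)\ge N\qquad\text{for all }c.$$

*Proof of Lemma 1.2.* A *shear* adds to one coordinate a polynomial in the other. By the Jung–van der Kulk theorem [vdK], every automorphism of $K[y,t]$ of Jacobian $1$ is a product of shears. Write each $(\tau_c,\xi_c)$ as such a word, and concatenate the words. In the word belonging to $c$, replace every coefficient by an element of $R$ close to it at $c$ and close to zero at the other roots.

We may therefore assume that $(\tau_c,\xi_c)$ does not depend on $c$, and is the last term of a chain $P_0=(y,t),P_1,\dots,P_r$ of pairs related by shears over $R$.

Suppose $u$ separates, by means of $h\in R[u]$, and let $p_0,p_1\in R[u]$. Choose $Q\in k[T]$ congruent to $0$ modulo $T^j$ and to $1$ modulo $(T-1)^j$. As $j$ grows,
$$p_0+(p_1-p_0)Q(h)$$
tends to $p_0$ along $\mathcal E$ and to $p_1$ along $\mathcal D$. Thus a shear by a polynomial in $u$ can be prescribed independently along the two sets, to any accuracy. Below, $\approx$ means equality to an accuracy which we choose last.

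Put $\Lambda=q^{-L}$, with $L$ so large that both entries of every $q^LP_i$ have positive order along all components. Starting from $(y,t)$, use a shear to add approximately $\Lambda$ to $t$ along $\mathcal D$ and $0$ along $\mathcal E$. The new second coordinate $u_2$ separates, by means of $q^Lu_2$. Use it to change $y$ in the same way. Both coordinates now separate.

Next perform the shears of the chain along $\mathcal E$, and the identity along $\mathcal D$. By the choice of $L$, both coordinates continue to separate. We arrive at
$$(u_1,u_2)\approx P_r\ \text{ along }\mathcal E,\qquad (u_1,u_2)\approx(y+\Lambda,t+\Lambda)\ \text{ along }\mathcal D.$$

Choose $l$ so large that $g(y+q^lt)-g(y)-q^lt$ has order at least $N$ along $\mathcal D$. We make two more shears, both close to the identity along $\mathcal E$. Along $\mathcal D$ the first is
$$\xi\approx u_2-\Lambda+q^{-l}(u_1-\Lambda)+q^{-M}\approx t+q^{-l}y+q^{-M}.$$
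For large $M$ this gives the second inequality of (b), and $\xi$ separates by means of $q^M\xi$. Put $y^*=q^l(\xi-q^{-M})\in R[\xi]$. Along $\mathcal D$ we have $y^*\approx y+q^lt$, and we prescribe the second shear by
$$\tau\approx u_1-\Lambda-y^*+g(y^*)\approx g(y+q^lt)-q^lt.$$
This gives the first inequality of (b). ∎

**Lemma 1.3.** *Let $\nu$ be the standard valuation of type $(m,e)$. Then*
$$B_0=\{h\in k[x^{\pm1},\tau,\xi]:\nu(h)\ge0\}.$$

*Proof of Lemma 1.3.* The ring $B$ is a hypersurface domain which is regular in codimension one, so it is normal. Hence $B_0=B\cap\operatorname{Frac}B_0$ is normal. Also $B_0[1/x]=k[x^{\pm1},\tau,\xi]$.

The quotient
$$B_0/(wB)_0=\bigl(k[v,z,\sigma]/(z^m-1)\bigr)_0=k[vz,\sigma z^e]$$
is a polynomial ring, so $\{x=0\}$ is irreducible. The function $1/\xi=wz^{m-1}/z^m$ vanishes on this divisor, while $\eta=vz$ and $\zeta=\sigma z^e$. Its valuation is therefore $\nu$, and the lemma follows from normality. ∎

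*Proof of Proposition 1.1.* Rescale the first coordinates in (i) so that all Jacobians equal $1$. Let $e$ be the resulting exponent at $0$, and $e_c$ the exponent at $c\ne0$. Put $r=\prod_{c\ne0}(x-c)^{e_c}$.

Apply Lemma 1.2 with $rg$ in place of $g$ and a sufficiently large $N$, and then replace $\tau$ by $\tau/r$. Now (b) holds, $E_0$ is standard of type $(m,e)$, and the other $E_c$ are plain with exponent zero.

The set $O$ is the complement of a divisor in a smooth affine variety, so it is affine. Its ring consists of the $h\in R[\tau,\xi]$ with all $\nu_{E_c}(h)\ge0$. For $c\ne0$ this condition says that the coefficients of $h$ have no pole at $c$. Lemma 1.3 now gives (a). ∎

The next lemma is well known.

**Lemma 1.4.** *Let $V$ be affine and $0\ne h\in\mathcal O(V)$. For every action on $V_h=\{h\ne0\}$ there is an action on $V$ with the same orbits in $V_h$.*

*Proof of Lemma 1.4.* The unit $h$ is invariant. Replace the parameter $s$ of the action by $h^js$. For large $j$ the new action sends a finite set of generators of $\mathcal O(V)$ into $\mathcal O(V)[s]$. ∎

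**Corollary 1.5.** *Under assumptions (i) and (ii) there is an action on $X$ whose general orbit meets every $E_c$ and is mapped by $x$ onto $\mathbb A^1$.*

*Proof of Corollary 1.5.* Take $g=0$ and $N$ large. Then $f=\tau^m/x^e$ is regular on $O$ and vanishes along $\mathcal D$. Hence $f\in\mathcal O(X)$ and $X_f=O_f$. Apply Lemma 1.4 to the action (2) on $O_f$. On a general orbit $x$ is a nonconstant polynomial, so it takes every value. The points of $O$ over $c$ lie in $E_c$. ∎

## 2. Invariant of a cylinder

This section is devoted to the following theorem.

**Theorem 2.1.** *Let $S$ be a smooth affine surface over $k$. Exactly one of the following cases occurs.*

(a) *$\bar\kappa(S)\ge0$. Then $AK(S\times\mathbb A^n)=\mathcal O(S)$ for all $n\ge0$.*

(b) *$S$ is rigid and $\bar\kappa(S)=-\infty$. Then $AK(S\times\mathbb A^1)=\mathcal O(S)$, and $AK(S\times\mathbb A^n)=k$ for all $n\ge2$.*

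(c) *$S$ has a special fibration. Then $AK(S\times\mathbb A^n)=k$ for all $n\ge1$.*

(d) *$S$ has a non-special fibration over an affine curve $C$. Then $AK(S\times\mathbb A^n)=\mathcal O(C)$ for all $n\ge0$.*

We use four known facts, valid in every characteristic.

**(A)** If a nontrivial action on an affine variety $V$ has ring of invariants $A$, then $\mathcal O(V)[1/h]=A[1/h][t]$ for some $0\ne h\in A$ and some $t$ [CML].

**(B)** If $V$ is rigid, then $AK(V\times\mathbb A^1)=\mathcal O(V)$ [CML].

**(C)** If $\bar\kappa(S)=-\infty$, then $S$ contains an open subset $C_0\times\mathbb A^1$. See [Fu], [MS] for $p=0$ and [Ru], [Mi1] in general.

**(D)** The projection of such a subset extends to a fibration $\rho:S\to C$. It extends further to a smooth completion of $S$ obtained from a $\mathbb P^1$-bundle by blowing up points. The support of each fiber of $\rho$ is a disjoint union of affine lines. The last assertion holds because the complete fibers are trees and the boundary is connected; see [Mi2].

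By (A), (D) and Lemma 1.4, $S$ is nonrigid exactly when it has a fibration over an affine curve.

Let $F$ be a fiber component of multiplicity $m$, and $x$ a local parameter at $\rho(F)$. The conormal bundle of $F\cong\mathbb A^1$ is trivial, so some $a_0\in\mathcal O(S)$ is an equation of $F$ in a neighborhood of $F$. The unit $x/a_0^m$ is constant on $F$, and we scale $a_0$ to make this constant $1$. Then $a=x/a_0^{m-1}$ is another local equation, and
$$x=a^m(1+au),\qquad 1/a\in x^{-1}\mathcal O(S),\tag{3}$$
with $u$ regular near $F$.

**Lemma 2.2.** *Suppose $p\mid m$. Then the polynomial $u|_F$ has degree one if $F$ is mild, and is constant otherwise.*

*Proof of Lemma 2.2.* At points of $F$ we have $dx/x=u\,da$. Thus $u|_F$ is independent of the local equation up to a nonzero scalar, and it suffices to show that its degree is at most one.

Since $m>1$, the closure of $F$ arises in (D) by blowing up a point $P$. The curve $F$ meets no other component of the complete fiber. Hence the later blowups are isomorphisms near $F$. Also $P$ lies on only one component, since $F$ has only one point at infinity.

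In suitable local coordinates $(a_1,z)$ at $P$ we have $x=a_1^mU$ with $U(P)=1$. After the blowup $z=a_1z_1$, where $z_1$ is a coordinate on $F$. The restriction of $(U-1)/a_1$ to $F$ is $U_{a_1}(P)+U_z(P)z_1$. ∎

For a fibration $x:S\to\mathbb A^1$, choose $q$ as in Section 1 with $\mathcal O(S)[1/q]=R[y]$, and put $X=S\times\mathbb A^1$. The fiber components are disjoint closed subsets of the affine surface $S$. Therefore condition (ii) holds for every choice of the $E_c$. The next lemma supplies condition (i). It is a coordinate form of Danielewski's construction.

**Lemma 2.3.** *If $F$ is a mild component over $0$, then $E=F\times\mathbb A^1$ is standard in some $K$-coordinates. If $F$ is a reduced component over any root of $q$, then $E$ is plain in some $K$-coordinates.*

*Proof of Lemma 2.3.* Put $\xi=t+1/a$. By (3), the pair $(y,\xi)$ forms $K$-coordinates, and $1/\xi$ is an equation of $E$ near $E$. Since $x\xi^m=(1+au)(1+at)^m$, we get
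$$\eta|_E=u|_F+mt.\tag{4}$$
This is a coordinate on the plane $E$; when $p\mid m$ we use Lemma 2.2.

Consider the functions $\tau=y-\beta$ with $\beta\in K[\xi]$. The nonzero form $dx\wedge d\xi\wedge d\tau=dx\wedge dt\wedge dy$ does not depend on $\beta$. Its order along $E$ is at least $\nu_E(dx\wedge d\xi)+\nu_E(\tau)-1$. We can therefore choose $\beta$ with $e=\nu_E(\tau)$ maximal.

The function $\zeta=\tau\xi^e$ is regular near $E$ and nonzero on $E$. If $\zeta|_E$ were algebraic over $k(\eta|_E)$, it would be a polynomial $Q(\eta|_E)$, because $\eta|_E$ is a coordinate. For large $j$, subtracting $Q(\eta)x^j\xi^{mj-e}\in K[\xi]$ from $\tau$ would then raise its order. Hence $E$ is standard.

For a reduced component, translate its base point to $0$. We have $m=1$ and $x\xi\equiv1$. Thus $\xi-1/x\equiv\eta$ and $\tau/x^e\equiv\zeta$, so $E$ is plain in $(\tau,\xi-1/x)$. ∎

We turn to the obstructions. Let $W$ be any affine variety, and consider a nontrivial action on $S\times W$. By (A), a localization of $\mathcal O(S\times W)$ has the form $L[t]$, where $L$ is the fraction field of the invariants. The extension $L(t)/k(S)$ is separable.

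For $p=0$ the next lemma is the argument of Iitaka and Fujita [IF].

**Lemma 2.4.** *If $\bar\kappa(S)\ge0$, then $\mathcal O(S)\subset L$.*

*Proof of Lemma 2.4.* Suppose not. If $p>0$, replace $t$ by $t^{p^r}$, where $r$ is maximal with $\mathcal O(S)\subset L[t^{p^r}]$. The extension remains separable. So in every characteristic we may assume that $\partial/\partial t$ is nonzero on $\mathcal O(S)$.

Let $\bar S$ be a smooth completion with simple normal crossing boundary $\Delta$. We obtain a morphism $\varphi:\mathbb P^1_L\to\bar S$ with $\varphi^{-1}(\Delta)\subset\{\infty\}$. Separability gives an injection
$$\varphi^*\Omega^1_{\bar S}(\log\Delta)\hookrightarrow\Omega^1_{\mathbb P^1_L/k}(\log\infty)=(\Omega^1_{L/k}\otimes\mathcal O)\oplus\mathcal O(-1).$$
The bundle on the left has degree at least zero, because $\bar\kappa(S)\ge0$. Its projection to $\mathcal O(-1)$ is nonzero, so the image has negative degree. The kernel lies in a trivial bundle and has degree at most zero. This is a contradiction. ∎

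**Lemma 2.5.** *If $\rho:S\to C$ is a non-special fibration over an affine curve, then $\mathcal O(C)\subset L$.*

*Proof of Lemma 2.5.* Otherwise an affine line dominates $C_L$. Then $\mathcal O(C)=k[x]$, and $x\in L[t]$ has degree $d>0$. Each prime factor of $x-c$ in $L[t]$ corresponds to a divisor $F\times W$, and its exponent is the multiplicity of $F$. Moreover $dx\ne0$ in $\Omega^1_{L(t)/k}$. There are two cases.

*Case 1. Two fibers, say over $0$ and $1$, have no reduced component.* Choose a derivation $\delta$ with $\delta x\ne0$, which is either $\partial/\partial t$ or a $k$-derivation of $L$ acting on coefficients. Then $\deg\delta x\le d$.

If $\pi$ is a prime factor of $x$ or $x-1$ with exponent $m$, then $\pi^{m-1}$ divides $\delta x$. If $p\mid m$, so does $\pi^m$. All exponents are at least two. Comparing degrees, we see that they all equal two and that $p\ne2$.

Thus $x=\gamma h_0^2$ and $x-1=\gamma h_1^2$, with $\gamma\in L^*$ and $h_0,h_1$ monic. Then $\gamma(h_0-h_1)(h_0+h_1)=1$, although $h_0+h_1$ has positive degree. This is impossible.

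*Case 2. Some fiber, say over $0$, has no mild component.* Then $p>0$ and $x=\gamma h^p$, with $\gamma\in L^*$ and $h\in L[t]$. The nonzero form $dx/x=d\gamma/\gamma$ has no zeros on $\operatorname{Spec}L[t]$. So the constant of Lemma 2.2 is nonzero for every component which occurs in $L[t]$. At each zero of $x$ there is therefore a local parameter $a$ such that
$$x=a^m\bigl(1+\lambda a+O(a^2)\bigr),\qquad p\mid m,\quad\lambda\in k^*.\tag{5}$$

We show that no nonconstant polynomial, over any field $L\supset k$, satisfies (5) at all its zeros. Take one of least degree. It has the form $\gamma h^p$, and by (5) it is not a $p$-th power. Put $L_1=L(\gamma^{1/p})$ and $x_1=x^{1/p}\in L_1[t]$.

At a zero of $x_1$, the element $b=x_1/a^{m/p}-1$ satisfies $b^p=\lambda a+O(a^2)$. Since $[L_1(t):L(t)]=p$, it is a local parameter, and $a=\lambda^{-1}b^p(1+O(b^p))$. Consequently
$$x_1=a^{m/p}(1+b)=\lambda^{-m/p}b^m\bigl(1+b+O(b^2)\bigr).$$
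This is (5) for the parameter $\lambda^{-1/p}b$. But $\deg x_1<\deg x$, a contradiction. ∎

The last lemma is a version of Dubouloz's use of the sum of a line bundle and its inverse in [D2].

**Lemma 2.6.** *Let $\rho:S\to C$ be a fibration over a complete curve. Let $C_0\subset C$ be a nonempty affine open subset and $S_0=\rho^{-1}(C_0)$. Then $S\times\mathbb A^2$ has a principal open subset isomorphic over $S$ to $S_0\times\mathbb A^1\times(\mathbb A^1\setminus\{0\})$.*

*Proof of Lemma 2.6.* Choose an effective divisor $\Delta$ with support $C\setminus C_0$ such that $\mathcal O(\Delta)$ is generated by two sections. The surjection $\mathcal O_S^2\to\rho^*\mathcal O(\Delta)$ splits, since $S$ is affine. Dually, the ideal $\rho^*\mathcal O(-\Delta)$ has two generators $a_1,a_2$.

Put $h=a_1t_1+a_2t_2$. It vanishes over $S\setminus S_0$. On the affine surface $S_0$ we can solve $a_1b_1+a_2b_2=1$. Then $h$ and $b_2t_1-b_1t_2$ are fiber coordinates over $S_0$, and $\{h\ne0\}$ is the required subset. ∎

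*Proof of Theorem 2.1.* The four cases cover all surfaces. They are mutually exclusive once the stated values are proved.

Case (a) follows from Lemma 2.4.

In case (b), fact (B) settles $n=1$. By (C) and (D) there is a fibration, and rigidity forces its base $C$ to be complete. Apply Lemma 2.6 with $S_0=C_0\times\mathbb A^1$, and extend the translations along the fibers of $S_0$ by Lemma 1.4. This gives $AK(S\times\mathbb A^2)\subset\mathcal O(S)\cap k(C)=k$.

In cases (c) and (d) we have $AK(S\times\mathbb A^n)\subset AK(S)\subset\mathcal O(C)$. Lemma 2.5 gives the reverse inclusion in case (d).

In case (c), place the exceptional fiber, if there is one, over $0$. Choose a mild component there and reduced components over the other roots of $q$. By Lemma 2.3 and Corollary 1.5, some action on $S\times\mathbb A^1$ fixes no nonconstant polynomial in $x$. ∎

**Remark.** In particular, $AK(S\times\mathbb A^n)=AK(S)$ for all $n$ whenever $\operatorname{Pic}S$ is divisible. Indeed, for a fibered surface this group is generated by the fiber components, with relations coming from $k(C)^*$. In case (b), send one component of each fiber to the inverse of its multiplicity and the others to zero. This maps $\operatorname{Pic}S$ onto a nonzero cyclic subgroup of $\mathbb Q$. In case (c) the group is finitely generated, and is zero only for $S=\mathbb A^2$.

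Over $\mathbb C$, the Kummer sequence embeds $\operatorname{Pic}(S)/\ell$ in $H^2(S,\mathbb Z/\ell)=H^2(S,\mathbb Z)/\ell$ for every prime $\ell$. Thus the theorem of [BML1] is a particular case.

**Remark.** For $p>0$ the multiplicities alone do not determine the answer. Let $T$ be the zero section of $Y_{m,0}$, with $m\ge2$. Near its multiple fiber, $x=b^m(1+b\eta)$. Blow up the point $\eta=0$ of this fiber and remove the proper transform of the fiber. On the resulting smooth affine surface $S$ we have $x=b^m(1+b^2\eta_1)$. For all $n\ge1$, the ring $AK(S\times\mathbb A^n)$ is $k$ if $p\nmid m$, and $k[x]$ if $p\mid m$.

**Remark.** Lemmas 2.4 and 2.5 allow any affine variety $W$ as the second factor. They give
$$AK(S\times W)=\mathcal O(S)\otimes AK(W)\quad\text{in case (a)},$$
$$AK(S\times W)=\mathcal O(C)\otimes AK(\mathbb A^1\times W)\quad\text{in case (d)}.$$
Indeed, every action restricts to the general fibers $W$, respectively $\mathbb A^1\times W$. Conversely, actions on these fibers extend by Lemma 1.4.

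## 3. Orbits in a cylinder

From now on $p=0$. If $\bar\kappa(S)\ge0$, or if $S$ is rigid and $n=1$, Theorem 2.1 shows that the orbits of $G(S\times\mathbb A^n)$ are the sets $\{s\}\times\mathbb A^n$.

For a fibration $\rho:S\to C$, let $\bar C$ be the smooth completion of $C$. Let $m_c$ be the least multiplicity in the fiber over $c$, with $m_c=\infty$ for $c\in\bar C\setminus C$.

**Theorem 3.1.** *Assume $n\ge1$ if $C$ is affine, and $n\ge2$ if $C$ is complete.*

(a) *If $C$ is $\mathbb A^1$ or $\mathbb P^1$, and $m_c>1$ for at most two points of $\bar C$, then $S\times\mathbb A^n$ is flexible.*

(b) *If $\bar C$ has positive genus, or $\sum_{c\in\bar C}(1-1/m_c)\ge2$, then the orbits of $G(S\times\mathbb A^n)$ are the sets $F\times\mathbb A^n$, where $F$ runs over the fiber components.*

*In particular, for any smooth affine surface $S$, the threefold $S\times\mathbb A^1$ is flexible if and only if $AK(S\times\mathbb A^1)=k$.*

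The only fibrations outside (a) and (b) are those of the Question in the introduction.

**Lemma 3.2.** *If $C$ is affine, then each $E=F\times\mathbb A^1$ lies in one orbit of $G(S\times\mathbb A^1)$.*

*Proof of Lemma 3.2.* By Lemma 1.4 we may replace $C$ by a principal neighborhood of $\rho(F)$. So assume that the parameter $x$ is regular on $C$ and has no other zero, and that $\mathcal O(S)[1/x]=\mathcal O(C)[1/x][y]$.

Choose $h\in\mathcal O(S)$ of order greater than $2m$ along $F$ and equal to $1$ on the other components of the fiber. With $a$ as in (3), put $\xi=t+1/a+h/x^2$. Formula (4) still holds. The function $1-x^2\xi$ equals $1$ on $E$ and vanishes on the other components.

Let $\delta_0$ be differentiation in $y$ on $\mathcal O(C)[1/x][y,\xi]$. Since $\nu_E(\xi)=-1$, we can choose $i\ge0$ and $j\in\mathbb Z$ so that the vector field $x^j\xi^i\delta_0$ has order zero along $E$. For large $N$,
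$$\delta=(1-x^2\xi)^Nx^j\xi^i\delta_0$$
is regular on $S\times\mathbb A^1$ and locally nilpotent. Its action fixes $x$ and $\eta$ and is nontrivial on $E$. By (4), one of its orbits is a curve $u+mt=\text{const}$ in $E$. This curve projects onto $F$, and translations in $t$ complete the proof. ∎

**Lemma 3.3.** *If the fibration is special, then $X=S\times\mathbb A^1$ is flexible.*

*Proof of Lemma 3.3.* By Corollary 1.5 and Lemma 3.2, one orbit of $G(X)$ contains all irreducible fibers of $x$, and hence a dense open set. It therefore suffices to find, for each component $E=F\times\mathbb A^1$, an action whose general orbit meets $E$.

Lemma 2.3 and Corollary 1.5 give such an action if $F$ is reduced. They also give one if all other fibers have a reduced component, since we can then place $F$ over $0$.

There remains the case where $F$ has multiplicity $\mu\ge2$ and lies over $1$, while the fiber over $0$ has no reduced component. We shall construct a new fibration of $X$ in which $E$ is reduced.

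*Step 1. Choice of coordinates.* Choose $E_0$, of multiplicity $m\ge2$, and reduced components $E_c$ over the other roots of $q$. Thus $E\in\mathcal D$. Let $a\in\mathcal O(S)$ now denote an equation of $F$ near $F$. Choose $g_1\in\mathcal O(S)$ equal to $1+a+O(a^2)$ along $F$ and vanishing to high order along the other members of $\mathcal D$.

Apply Proposition 1.1 with $g=qg_1$, with $N$ large, and then with $M$ a large multiple of $m$. Recall that $f=\tau^m/x^e$. Along $E$ we obtain
$$x=1+O(a^2),\qquad f=q^m\bigl(1+ma+O(a^2)\bigr),\qquad \xi=q^{-M}\bigl(1+O(a^2)\bigr).\tag{6}$$
Along each $D\in\mathcal D\setminus\{E\}$ we obtain
$$\nu_D(f)>m\nu_D(q),\qquad q^M\xi\equiv1.\tag{7}$$

*Step 2. The new fibration.* Put $d=2m^2-m-1$. Choose $\gamma\in k^*$ such that $c'=(1+\gamma)^{m^2}$ is not a root of $q$. Substituting the invariant function $s=\gamma f^{dM/m}$ in (2) gives an automorphism of $O\cong Y_{m,e}$. Let $x',\xi',\tau'$ be the images of $x,\xi,\tau$. With $Z=z^m=x\xi^m$, put
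$$\varepsilon=\frac{sv^{2m-1}}z=s\,x^{2m-3}\xi^d(1-Z^{-1})^{2m-1},\qquad \chi=1+\frac{(1+\varepsilon)^m-1}{1-Z^{-1}}.$$
The automorphism multiplies $z$ by $1+\varepsilon$ and $w$ by $\chi$. Hence
$$x'=x\chi^m,\qquad \xi'=\xi(1+\varepsilon)/\chi.$$
The function $Z^{-1}$ has order at least two along every member of $\mathcal D$.

For $D\in\mathcal D\setminus\{E\}$, formula (7) gives $\nu_D(\varepsilon)\ge dM/m$. As $M$ is large, it follows that
$$\nu_D(x'-x)>\nu_D(q),\qquad q(x')^M\xi'\equiv1\ \text{ along }D.\tag{8}$$
Along $E$, formula (6) gives $\varepsilon=\gamma(1+dMa)+O(a^2)$. Therefore
$$x'=(1+\varepsilon)^{m^2}+O(a^2)=c'+\lambda a+O(a^2),\tag{9}$$
where $\lambda=m^2dM\gamma(1+\gamma)^{m^2-1}\ne0$.

By (8) and (9), $x'$ is regular on $X$. The function $(x'-c')/a$ is regular near $E$ and equals $\lambda$ on $E$. So the fiber $x'=c'$ is the disjoint union of $E$, with multiplicity one, and the plane $E'=O\cap\{x'=c'\}$.

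*Step 3. A second application of Section 1.* Put $q_1=q(x')(x'-c')$. It vanishes on every member of $\mathcal D$, so
$$\mathcal O(X)[1/q_1]=k[x',1/q_1][\xi',\tau'].$$
Over $c'$ choose $E$. Over each root $c$ of $q$ choose the closure $E'_c$ of $O\cap\{x'=c\}$. The unchosen components are $E'$ and the members of $\mathcal D\setminus\{E\}$.

We check (i). In the coordinates $(\tau',\xi')$, the component $E'_0$ is standard and the other $E'_c$ are plain. For $E$ we use Sathaye's theorem [Sa]: a finitely generated domain over a discrete valuation ring containing $\mathbb Q$ is a polynomial ring in two variables if its generic and closed fibers are such rings. It applies to the affine variety $X\setminus E'$, localized over $k[x']_{(x'-c')}$, whose closed fiber is $E\cong\mathbb A^2$. Thus $E$ is plain in some $k(x')$-coordinates.

We check (ii), with $\xi'$ in the role of $y$. Over a root $c$ of $q$, the element $q(x')^M\xi'$ vanishes along $E'_c$, and by (8) it is $\equiv1$ along the unchosen components. Along $E$ we have
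$$\xi'=(1+\gamma)^{1-m}q(x)^{-M}(1+O(a)).$$
The function $q(x)/a^\mu$ is a unit on $F\cong\mathbb A^1$, hence a constant there. By (9), for a suitable $\lambda'\in k^*$ the element
$$1-\lambda'(x'-c')^{\mu M}\xi'$$
vanishes along $E$. It equals $1$ on $E'$, so (ii) holds over $c'$ as well.

Corollary 1.5 now gives an action whose general orbit meets $E$. ∎

*Proof of Theorem 3.1.* In (a), if $C=\mathbb A^1$, the fibration is special and Lemma 3.3 applies. If $C=\mathbb P^1$, choose the coordinate so that $m_c=1$ for $c\ne0,\infty$. The surfaces
$$S_1=\rho^{-1}(\mathbb P^1\setminus\{0\}),\qquad S_2=\rho^{-1}(\mathbb P^1\setminus\{\infty\})$$
have special fibrations. By Lemmas 3.3, 2.6 and 1.4, together with translations, each $S_i\times\mathbb A^n$ lies in one orbit. These two sets overlap and cover $S\times\mathbb A^n$.

In (b), Lemma 3.2 shows that each $F\times\mathbb A^n$ lies in one orbit; for complete $C$ we also use Lemmas 2.6 and 1.4. It remains to show that $\rho$ is constant on every morphism $\mathbb A^1\to S$.

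Otherwise $\bar C=\mathbb P^1$, and the composite extends to a map $\psi:\mathbb P^1\to\mathbb P^1$ of degree $d>0$. Let $\Sigma=\{c:m_c>1\}$. Every point of $\psi^{-1}(c)$ other than $\infty$ has ramification index at least $m_c$. Thus $|\psi^{-1}(\Sigma)|\le1+\sum_{c\in\Sigma}d/m_c$. The Riemann–Hurwitz formula gives
$$2d-2\ge d|\Sigma|-|\psi^{-1}(\Sigma)|\ge d\sum_c(1-1/m_c)-1\ge2d-1,$$
a contradiction.

Finally, if $AK(S\times\mathbb A^1)=k$, then $S$ has a special fibration by Theorem 2.1, and (a) applies. The converse is immediate. ∎
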